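\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newcommand{\ren}{{\mathbb R}^N}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\smallskip\noindent$\bullet$ \textit{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\textbf{Anisotropic Fast Diffusion:\\
an Elliptic Construction of the Fundamental Solution}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Feo, V\'azquez and Volzone that the anisotropic fast diffusion equation has exactly one self-similar fundamental solution of each mass, with a positive, separately symmetric and nonincreasing profile lying below an explicit barrier. The proof does not use the evolution problem. The profile is the blow-up limit of solutions of a uniformly elliptic Dirichlet problem in a fixed ball, and it inherits its symmetry and its sharp two-sided bounds from them. As a complement, we deduce the asymptotic behaviour of finite mass solutions from an entropy identity.
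\end{abstract}

\section{Introduction}

This paper concerns the nonnegative solutions of
\begin{equation}\label{APM}
u_t=\sum_{i=1}^N(u^{m_i})_{x_ix_i}\qquad\text{in }Q:=\ren\times(0,\infty),\quad N\ge2,
\end{equation}
a model for diffusion in a medium whose response depends on the direction. Throughout, the exponents satisfy
\begin{gather}
0<m_i<1\quad\text{for }i=1,\dots,N,\tag{H1}\\
\overline m:=\frac1N\sum_{i=1}^Nm_i>1-\frac2N.\tag{H2}
\end{gather}
If the $m_i$ coincide, these conditions describe the range of fast diffusion in which the explicit Barenblatt solutions have finite mass. For unequal exponents no such formula is known.

Song and Jian constructed a solution with a Dirac mass as initial trace \cite{SJ05} and solved the Cauchy problem for integrable data \cite{SJ06}. Feo, V\'azquez and Volzone \cite{FVV} then proved that there is a unique \emph{self-similar} fundamental solution of each mass, and that it attracts all solutions of that mass. Their existence proof takes place on the semigroup. It combines $L^1$ contraction, the $L^1$--$L^\infty$ smoothing effect, a barrier for the rescaled flow, Aleksandrov reflection and a compactness lemma to obtain a periodic orbit, which is then shown to be stationary. Positivity comes last, so their uniqueness proof has to deal with profiles that might vanish, and it first establishes the symmetry of an arbitrary profile. The later papers on slow and mixed diffusion \cite{FVVslow,FVVmixed} modify the fixed point argument and refer to \cite{FVV} for uniqueness. The work on very singular solutions \cite{VSS} takes the theorem as its starting point.

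We replace this scheme with one stationary problem. The main idea is to prescribe the height of the solution instead of its mass, which makes the smoothing effect unnecessary. The problem is posed in a ball with boundary value $1$, so that its solutions are smooth, and a free absorption coefficient lets them reach any height $K$. Rescaling to height $1$ and letting $K\to\infty$ gives a profile that is positive and smooth from the outset. Uniqueness then follows by comparing any other profile with this one. Apart from textbook results, listed in Subsection \ref{sec.lin}, the proof is self-contained.

\subsection{Self-similar solutions}

Put
\begin{equation}\label{exponents}
\nu_i=\frac{1-m_i}2,\qquad \beta=1-\sum_{i}\nu_i,\qquad
\alpha=\frac{N}{2\beta}=\frac N{N(\overline m-1)+2},\qquad a_i=\frac12+\alpha\nu_i .
\end{equation}
Condition (H1) gives $\nu_i>0$, and (H2) says that $\beta>0$. Note that $\sum_ia_i=\alpha$. We write $k^\nu y=(k^{\nu_1}y_1,\dots,k^{\nu_N}y_N)$, and likewise $t^{-a}x$. The function
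\begin{equation}\label{sss}
U(x,t)=t^{-\alpha}F(t^{-a}x)
\end{equation}
solves \eqref{APM} if and only if
\begin{equation}\label{stat}
\cL F:=\sum_{i=1}^N\partial_i\big(\partial_iF^{m_i}+a_iy_iF\big)=0\qquad\text{in }\ren.
\end{equation}

\begin{definition}\label{def}
A \emph{profile} is a nonnegative $F\in L^1(\ren)\cap L^\infty(\ren)$, with $\partial_iF^{m_i}\in L^2_{loc}(\ren)$ for all $i$, that satisfies \eqref{stat} in the sense of distributions. The corresponding function \eqref{sss} is a \emph{self-similar fundamental solution} of mass $M=\int F$.
\end{definition}

Since $a_i>0$, a change of variables shows that $U(t)\to M\delta_0$ as $t\to0$. A function is called SSNI (separately symmetric and nonincreasing) if it is even in each $y_i$ and nonincreasing in each $|y_i|$. The bounds on the profile involve the functions
\[
W_{i,\rho}(y)=\Big(\frac{\rho}{|y_i|}\Big)^{1/\nu_i},\qquad H_\rho=\min_iW_{i,\rho},
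\qquad\text{and the numbers}\quad \rho_i^2=\frac{2m_i(1+m_i)}{1-m_i}.
\]
The barrier of \cite[Section 3]{FVV} is, up to a relabelling of the parameter $k>0$,
\begin{equation}\label{Gk}
G_k(y)=\min\Big\{k,\ \Big(\sum_i\gamma_i|y_i|^{1/\nu_i}\Big)^{-1}\Big\},\qquad
0<\gamma_i^{1-m_i}\le\frac{(1-m_i)^2}{4Nm_i(1+m_i)}\,\min_j\frac1{1-m_j}.
\end{equation}
Our main purpose is to prove the following form of \cite[Theorem 1.1]{FVV}.

\begin{theorem}\label{main}
Assume (H1) and (H2). For every $M>0$, equation \eqref{APM} has exactly one self-similar fundamental solution $U_M$ of mass $M$. Its profile $F_M$ is positive, $C^\infty$ and SSNI. With $k=F_M(0)$, it satisfies
\begin{equation}\label{bounds}
\min\{k/2,\,H_r\}\ \le\ F_M\ \le\ \min\{k,\,W_{1,\rho_1},\dots,W_{N,\rho_N}\}\ \le\ G_k
\end{equation}
for every choice of the $\gamma_i$ in \eqref{Gk}. The constant $r>0$ depends only on $N$ and the $m_i$.
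\end{theorem}

\noindent\textbf{Remarks.}
1) The theorem is stated in \cite{FVV} for weak energy solutions. These are bounded and have $\partial_iu^{m_i}\in L^2$ on $\ren\times(\tau,\infty)$ for each $\tau>0$. The self-similar ones therefore fall under Definition \ref{def}. Conversely, we check in Subsection \ref{sec.prop} that $U_M$ is a weak energy solution.

\smallskip
2) Tail estimates of the order given in \eqref{bounds} are known, see \cite{FVV,VSS}. Here they are part of the construction.

\smallskip
3) Several ideas are borrowed. From \cite{FVV} come the scaling $\cT_k$, the use of mass conservation together with the strong maximum principle to exclude crossing, and the passage from the volume occupied by an SSNI function to a pointwise lower bound. One-dimensional very singular solutions are used as barriers in \cite{VSS}. The cut-off estimate is of Herrero--Pierre type \cite{HP}; for anisotropic versions see \cite{VSS,FVVmixed}. We also use Kato's inequality \cite{Kato}, Schaefer's truncation of a fixed point map \cite{Sch}, Talenti's level set method \cite{Tal}, and a blow-up argument in the spirit of \cite{GS}. Profiles of other equations have been obtained from Dirichlet problems, recently in \cite{ZPKC}. What we believe to be new is the problem of Section \ref{sec.ball} and the proof of Theorem \ref{main} built on it.

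\subsection{Self-similar variables}

Given $t_0>0$, the substitution
\begin{equation}\label{vars}
v(y,\tau)=(t+t_0)^\alpha u(x,t),\qquad y=(t+t_0)^{-a}x,\qquad\tau=\log(t+t_0)
\end{equation}
preserves $L^1$ norms and turns \eqref{APM} into $v_\tau=\cL v$ for $\tau>\tau_0:=\log t_0$. It sends $U_M(x,t+t_0)$ to $F_M(y)$. We need it only for the asymptotic behaviour.

\subsection{Outline of later sections}

Section \ref{sec.pre} collects the tools, Section \ref{sec.ball} treats the Dirichlet problem, and Section \ref{sec.ssfs} completes the proof of Theorem \ref{main}.

Section \ref{sec.asymp} is a complement, devoted to the second theorem of \cite{FVV}. There a \emph{solution} is a nonnegative distributional solution $u\in C([0,\infty);L^1(\ren))$ of \eqref{APM} such that $\partial_iu^{m_i}\in L^2_{loc}(Q)$ and $\|u(t)\|_\infty\le Ct^{-\alpha}$. These are among the defining properties of the solutions considered in \cite[Theorems 1.2 and 2.1]{FVV}.

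\begin{theorem}\label{asymp}
Assume (H1) and (H2), and let $u$ be a solution with $\int u(x,0)\,dx=M>0$. Then
\[
\lim_{t\to\infty}t^{\alpha(1-1/p)}\|u(t)-U_M(t)\|_p=0\qquad\text{for every }1\le p\le\infty.
\]
\end{theorem}

In \cite{FVV} the case $p=\infty$ is proved for bounded, compactly supported data.

\section{Preliminaries. Basic tools}\label{sec.pre}

Unless we say otherwise, $c$ and $C$ are positive constants depending only on $N$ and the $m_i$.

\subsection{Classical results}\label{sec.lin}

We use Schauder's fixed point theorem, Sard's theorem, the coarea formula and the Loomis--Whitney inequality \cite{LW}. The last says that $|E|^{N-1}\le\prod_i|\pi_iE|$ for a bounded open set $E$, where $\pi_i$ is the projection along the $i$-th axis. We also use the linear theory in \cite{GT} for operators
\[
\Lambda z=\sum_i\partial_i(A_i\partial_iz+b_iz)+\sum_ic_i\partial_iz+dz
\]
with bounded measurable coefficients and $A_i\ge\lambda>0$ in a ball $B$.

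\smallskip
(E1) If $b_i=d=0$ and $g\in L^\infty(B)$, the equation $-\Lambda z=g$ has a unique solution $z\in H^1_0(B)$, and $z\ge0$ if $g\ge0$. Its norms in $H^1(B)$ and $C^\gamma(\overline B)$ are at most $C\|g\|_\infty$. Here $\gamma>0$ and $C$ depend only on $B$, $\lambda$ and the bounds on the coefficients \cite[Theorems 8.1, 8.3, 8.16, 8.29]{GT}.

\smallskip
(E2) The H\"older and Schauder estimates \cite[Theorems 8.24, 8.29, 8.32, 8.34 and Chapter 6]{GT} give the following by the usual bootstrap. Let $0\le\ve\le\alpha$, and let $f\in H^1(B)$ be a weak solution of $\cL f=\ve f$ that lies between two positive constants. Then $f$ is smooth, with interior bounds on all derivatives that depend only on these constants, $B$ and the $m_i$. If $f$ is constant on $\partial B$, then $f\in C^\infty(\overline B)$.

\smallskip
(E3) A nonnegative weak solution of $\Lambda z=0$ in $B$ is either identically zero or positive everywhere, by Harnack's inequality \cite[Theorem 8.20]{GT}.

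\subsection{Scaling and barriers}

For $k>0$ let $\cT_kf(y)=kf(k^\nu y)$. Since $m_i+2\nu_i=1$,
\begin{equation}\label{scaling}
\cL\,\cT_kf=\cT_k\,\cL f,\qquad \int\cT_kf=k^\beta\int f,\qquad \cT_kW_{i,\rho}=W_{i,\rho}.
\end{equation}
The diffusion part of $\cL W_{i,\rho}$ is $m_i(m_i+\nu_i)\nu_i^{-2}\rho^{-2}W_{i,\rho}$, and the drift part is $(\alpha-a_i/\nu_i)W_{i,\rho}$. Hence
\begin{equation}\label{barrier}
\cL W_{i,\rho}=\frac1{2\nu_i}\Big(\frac{\rho_i^2}{\rho^2}-1\Big)W_{i,\rho}\qquad\text{for }y_i\ne0.
\end{equation}

\subsection{Two integration lemmas}

Fix a radially nonincreasing $\zeta\in C_c^\infty(B_1)$ with $\zeta=1$ on $B_{1/2}$. The functions $\zeta_n(y)=\zeta(n^{-\nu}y)$ increase to $1$ as $n\to\infty$. For $g\ge0$ put
\[
\cE_n(g)=\sum_i\int\big(g^{m_i}|\partial_{ii}\zeta_n|+a_i\,g\,|y_i\partial_i\zeta_n|\big)\,dy,
\]
so that $|\langle\cL g,\zeta_n\rangle|\le\cE_n(g)$. The first lemma says that no mass flows in from infinity.

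\begin{lemma}\label{cutoff}
If $0\le g\in L^1(\ren)$, then
\[
\cE_n(g)\le C\sum_i\|g\|_1^{m_i}\,n^{-\beta(1-m_i)}+C\int_{\{\zeta_n<1\}}g\ \longrightarrow\ 0\qquad\text{as }n\to\infty .
\]
\end{lemma}

\begin{proof}
We have $|y_i\partial_i\zeta_n|\le C$ and $|\partial_{ii}\zeta_n|\le Cn^{-(1-m_i)}$, and the support of $\zeta_n$ has measure at most $Cn^{1-\beta}$. Apply H\"older's inequality to the terms containing $g^{m_i}$.
\end{proof}

The second lemma is a form of Kato's inequality.

\begin{lemma}\label{kato}
Let $D$ be bounded and open, $w\in H^1(D)$, and let $J$ be a vector field with $J$ and $\dv J$ in $L^2(D)$. Suppose that $J_i=A_i\partial_iw+b_iw$ on $\{w>0\}$, with $A_i\ge0$ and $b_i$ bounded. Let $\varphi\in C^\infty(\ren)$ be nonnegative in $D$. If $\varphi$ has compact support in $D$, or if $w_+\in H_0^1(D)$, then
\[
\int_{\{w>0\}}\big(J\cdot\nabla\varphi+\varphi\dv J\big)\le0 .
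\]
\end{lemma}

\begin{proof}
Let $h_\delta=\min\{w_+/\delta,1\}$. Then $\varphi h_\delta\in H_0^1(D)$, so
\[
\int h_\delta\big(J\cdot\nabla\varphi+\varphi\dv J\big)=-\frac1\delta\int_{\{0<w<\delta\}}\varphi\,J\cdot\nabla w\le\int_{\{0<w<\delta\}}\varphi\,|b|\,|\nabla w| .
\]
Let $\delta\to0$.
\end{proof}

\section{A Dirichlet problem. Barrier, monotonicity and positivity}\label{sec.ball}

\begin{proposition}\label{ball}
There are $r,R>0$, depending only on $N$ and the $m_i$, with the following property. For every $K\ge2$ there exist $\ve\in(0,\alpha)$ and an SSNI function $f\in C^\infty(\overline B_R)$ such that
\begin{equation}\label{dir}
\cL f=\ve f\ \text{ in }B_R,\qquad f=1\ \text{ on }\partial B_R,\qquad f(0)=K,
\end{equation}
and $\ \min\{K/2,H_r\}\le f\le\min\{K,H_R\}$.
\end{proposition}

\begin{proof}
Let $R\ge\max_i\rho_i$. Its value will be fixed in Step 3.

\step{Step 1. Fixed point.} Let $\mathcal K$ be the closed convex set of all $\phi\in C(\overline B_R)$ that are even in each variable and satisfy $1\le\phi\le K$. For $\phi\in\mathcal K$, let $z\in H_0^1(B_R)$ solve the linear equation
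\[
-\sum_i\partial_i\big(m_i\phi^{m_i-1}\partial_iz\big)-\sum_ia_iy_i\partial_iz=\alpha\phi .
\]
By (E1), $z$ is nonnegative, not identically zero and even in each variable. Also, $z$ stays in a bounded subset of $H^1_0\cap C^\gamma(\overline B_R)$ as $\phi$ varies. This bound and uniqueness show that $\phi\mapsto z$ is continuous and compact into $C(\overline B_R)$. Schauder's theorem therefore applies to the map
\[
\mathcal K\ni\phi\ \longmapsto\ 1+\theta z\in\mathcal K,\qquad\theta=\min\Big\{1,\frac{K-1}{\max z}\Big\}.
\]
Since $\sum_ia_i=\alpha$, a fixed point $f$ solves $\cL f=\ve f$ with $\ve=(1-\theta)\alpha\in[0,\alpha)$. It equals $1$ on $\partial B_R$, and it is smooth on $\overline B_R$ by (E2). If $\ve>0$, then $\max f=K$.

\step{Step 2. Upper barrier.} Fix $i$ and let $\rho=\max|y_i|f^{\nu_i}$, the maximum being taken over $\overline B_R$. Suppose that $\rho>R$. The maximum is then attained at an interior point with $y_i\neq0$, and $W=W_{i,\rho}$ touches $f$ from above there. At that point $\nabla f=\nabla W$ and $\partial_{jj}f^{m_j}\le\partial_{jj}W^{m_j}$ for every $j$. By \eqref{barrier} we get $0\le\cL f\le\cL W<0$, which is absurd. Hence $f\le H_R$.

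\step{Step 3. The height $K$ is reached.} Let $\psi(y)=\zeta(y/R)$. Its derivatives are supported in $\{|y|\ge R/2\}$, where $f\le H_R\le C$ with $C$ independent of $R$ and $K$. Since $f\ge1$ and $-y_i\partial_i\psi\ge0$,
\[
\ve\int f\psi=\sum_i\int\big(f^{m_i}\partial_{ii}\psi-a_ify_i\partial_i\psi\big)
\ge-CR^{N-2}-\sum_i\int a_iy_i\partial_i\psi=R^N\Big(\alpha\int\zeta-\frac C{R^{2}}\Big).
\]
We fix $R$ so that the right-hand side is positive. Then $\ve>0$, and so $\max f=K$.

\step{Step 4. Monotonicity.} Fix $j$, and let $w=\partial_jf$ and $D=B_R\cap\{y_j>0\}$. On the flat part of $\partial D$ we have $w=0$, because $f$ is even. On the curved part $w\le0$, because $f$ takes its minimum at every point of $\partial B_R$. Thus $w_+\in H_0^1(D)$. Differentiating the equation gives
\[
\dv J=(\ve-a_j)w,\qquad J_i=\partial_i\big(m_if^{m_i-1}w\big)+a_iy_iw .
\]
Lemma \ref{kato} with $\varphi=y_j$ yields
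\[
0\ge\int_D\Big[\partial_j\big(m_jf^{m_j-1}w_+\big)+a_jy_jw_++(\ve-a_j)y_jw_+\Big]=\ve\int_Dy_jw_+ .
\]
So $w\le0$ in $D$. Therefore $f$ is SSNI and $f(0)=K$.

\step{Step 5. Positivity.} Let $E_s=\{f>s\}$ and $\mu(s)=|E_s|$. Almost every $s\in(1,K)$ is a regular value of $f$. For such $s$, let $n=-\nabla f/|\nabla f|$ be the outer normal to $E_s$. The divergence theorem applied to $\int_{E_s}\cL f\ge0$ and the coarea formula give
\[
\sum_im_is^{m_i-1}\int_{\partial E_s}n_i^2\,|\nabla f|\le\alpha s\,\mu(s),\qquad\int_{\partial E_s}\frac1{|\nabla f|}=-\mu'(s).
\]
By the Cauchy--Schwarz inequality,
\[
|\pi_iE_s|^2\le\Big(\int_{\partial E_s}|n_i|\Big)^2\le Cs^{2-m_i}\mu\,(-\mu').
\]
The Loomis--Whitney inequality now gives $\mu^{2-2/N}\le Cs^{2-\overline m}\mu\,(-\mu')$, that is, $-(\mu^{2/N})'\ge c\,s^{\overline m-2}$. We integrate over $(s,2s)$, using that $\mu$ is nonincreasing and that $N(\overline m-1)/2=\beta-1$. The result is
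\begin{equation}\label{volume}
\mu(s)\ge c\,s^{\beta-1}\qquad\text{for }1\le s\le K/2 .
\end{equation}
Now take any point $y$ with $s:=f(y)\le K/2$. A point $x\in E_s$ has $|x_i|<Rs^{-\nu_i}$ for all $i$, by Step 2. It has $|x_j|<|y_j|$ for at least one $j$, by Step 4. So $E_s$ is covered by $N$ boxes, and
\[
\mu(s)\le2(2R)^{N-1}s^{\beta-1}\sum_j|y_j|\,s^{\nu_j}.
\]
Comparing with \eqref{volume}, we find an index $j$ with $|y_j|s^{\nu_j}\ge r$, where $r>0$ depends only on $N$ and the $m_i$. This means that $f(y)\ge W_{j,r}(y)\ge H_r(y)$.
\end{proof}

\section{Self-similar fundamental solution. Existence, uniqueness and properties}\label{sec.ssfs}

In this section we prove Theorem \ref{main}.

\subsection{Proof of existence}

Let $f_K$ and $\ve_K$ be given by Proposition \ref{ball}. The functions $\cT_{1/K}f_K$ are defined on ellipsoids that exhaust $\ren$ as $K\to\infty$. They are SSNI and equal $1$ at the origin. By \eqref{scaling} they solve $\cL f=\ve_Kf$ and lie between $\min\{1/2,H_r\}$ and $\min\{1,H_R\}$. By (E2), along a subsequence they converge in $C^\infty_{loc}(\ren)$, while $\ve_K\to\ve\in[0,\alpha]$. The limit $F$ is SSNI and satisfies
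\[
\cL F=\ve F,\qquad F(0)=1,\qquad\min\{1/2,H_r\}\le F\le\min\{1,H_R\}.
\]
It is integrable, because
\[
\int F=\int_0^1|\{F>s\}|\,ds\le(2R)^N\int_0^1s^{\beta-1}\,ds<\infty .
\]
Lemma \ref{cutoff} gives $\ve\int F=\lim_n\langle\cL F,\zeta_n\rangle=0$, so $\ve=0$ and $F$ is a profile.

Given $M>0$, choose $k$ with $k^\beta\int F=M$ and put $F_M=\cT_kF$. This is a smooth, positive, SSNI profile of mass $M$. It satisfies $F_M(0)=k$ and $\min\{k/2,H_r\}\le F_M\le k$.

\subsection{Proof of uniqueness}

Uniqueness rests on the fact that a profile cannot cross a positive solution.

\begin{lemma}\label{order}
Let $\widetilde F$ be a profile. Let $V:\ren\to(0,\infty]$ be continuous, and a smooth solution of $\cL V=0$ in $\{V<\infty\}$. Then either $\widetilde F\le V$ a.e., or $\widetilde F>V$ a.e.
\end{lemma}

\begin{proof}
Since $\widetilde F$ is bounded and $\partial_i\widetilde F=m_i^{-1}\widetilde F^{1-m_i}\partial_i\widetilde F^{m_i}$, we have $\widetilde F\in H^1_{loc}$. Let $w=\widetilde F-V$. Then $w_+$ vanishes near $\{V=\infty\}$, and $w_+\in H^1_{loc}(\ren)$. The field
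\[
J_i=\partial_i\big(\widetilde F^{m_i}-V^{m_i}\big)+a_iy_iw
\]
is divergence free in $\{V<\infty\}$. On $\{w>0\}$ it has the form $A_i\partial_iw+b_iw$, with
\[
A_i=m_i\widetilde F^{m_i-1},\qquad b_i=m_i\,\frac{\widetilde F^{m_i-1}-V^{m_i-1}}{\widetilde F-V}\,\partial_iV+a_iy_i .
\]
Off that set put $A_i=1$ and $b_i=0$. On $\{w>0\}$ we have $0<V<\widetilde F\le\|\widetilde F\|_\infty$, so $A_i$, $1/A_i$ and $b_i$ are locally bounded in $\ren$. By Lemma \ref{kato}, the distribution
\[
\sigma:=\sum_i\partial_i\big(A_i\partial_iw_++b_iw_+\big)=\sum_i\partial_i\Big(\partial_i\big(\widetilde F^{m_i}-V^{m_i}\big)_++a_iy_iw_+\Big)
\]
is a nonnegative measure on $\ren$. The second expression shows that $\langle\sigma,\zeta_n\rangle\le\cE_n(\widetilde F)$, which tends to $0$. Hence $\sigma=0$, and $w_+$ solves a linear, locally uniformly elliptic equation. By (E3), it is zero everywhere or positive everywhere.
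\end{proof}

Let $\widetilde F$ be any profile of mass $M$, and apply the lemma with $V=F_M$. The masses are equal, so the second alternative is impossible and the first gives $\widetilde F=F_M$ a.e.

\subsection{The upper barrier and the energy}\label{sec.prop}

By \eqref{barrier}, Lemma \ref{order} applies to $\widetilde F=F_M$ and $V=W_{i,\rho_i}$. Since $V$ blows up on $\{y_i=0\}$, we get $F_M\le W_{i,\rho_i}$. Condition \eqref{Gk} implies $\gamma_i^{2\nu_i}\rho_i^2\le1/(2N)$, and hence $\gamma_i\rho_i^{1/\nu_i}\le1/N$. Therefore $\gamma_i|y_i|^{1/\nu_i}W_{i,\rho_i}\le1/N$, and summing over $i$ gives the last inequality in \eqref{bounds}.

It remains to justify Remark 1. Multiply $\cL F_M=0$ by $F_M^{m_i}\zeta_n$ and integrate by parts:
\[
\sum_j\int\zeta_n\,\partial_jF_M^{m_i}\,\partial_jF_M^{m_j}=\frac{\alpha m_i}{m_i+1}\int\zeta_nF_M^{m_i+1}+O\big(k^{m_i}\cE_n(F_M)\big).
\]
The integrands on the left are nonnegative. Letting $n\to\infty$ and using \eqref{sss}, we obtain the energy identity
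\[
\sum_j\int\partial_jU_M^{m_i}\,\partial_jU_M^{m_j}\,dx=-\frac1{m_i+1}\frac d{dt}\int U_M^{m_i+1}\,dx ,
\]
in which both sides are a finite constant times $t^{-1-\alpha m_i}$. In particular $\partial_iU_M^{m_i}\in L^2(\ren\times(\tau,\infty))$ for every $\tau>0$. Clearly $U_M\in C((0,\infty);L^1)$ and $U_M\le kt^{-\alpha}$. The proof of Theorem \ref{main} is complete. \qed

\section{Asymptotic behaviour}\label{sec.asymp}

We prove Theorem \ref{asymp} by measuring the solution against the whole family of profiles $P_k:=\cT_kF$. Entropies and comparison arguments based on a family of stationary solutions are familiar for scalar conservation laws; see \cite{OR,AP,Dal}.

Since $P_k(0)=k$, Lemma \ref{order} shows that $P_k$ is nondecreasing in $k$. Thus $\partial_kP_k$ is a nonnegative solution of the linearized equation, and it equals $1$ at the origin. By (E3),
\begin{equation}\label{foliation}
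\partial_kP_k>0\qquad\text{in }\ren .
\end{equation}

Let $v$ be given by \eqref{vars}. Testing $v_\tau=\cL v$ with $\zeta_n$ and using Lemma \ref{cutoff}, we see that $\int v(\tau)=M$ for all $\tau$. Put $I_k(\tau)=\int(v(\tau)-P_k)_+\,dy$. Given $0<k_0<k_1$, define $\kappa(y,\tau)\in[k_0,k_1]$ and $D_i(y,\tau)$ by
\[
P_\kappa=\min\{\max\{v,P_{k_0}\},P_{k_1}\},\qquad D_i=\partial_k\big(P_k^{m_i}\big)\big|_{k=\kappa}.
\]
By \eqref{foliation}, $\kappa$ is a locally Lipschitz function of $(y,v)$. Also, on each ball $D_i$ has a positive lower bound that does not depend on $\tau$.

\begin{lemma}\label{entropy}
For $\tau_0\le\tau_1<\tau_2$,
\[
\int_{k_0}^{k_1}I_k(\tau_2)\,dk+\int_{\tau_1}^{\tau_2}\!\!\int\sum_iD_i|\partial_i\kappa|^2\,dy\,d\tau=\int_{k_0}^{k_1}I_k(\tau_1)\,dk .
\]
In particular, every $I_k$ is nonincreasing.
\end{lemma}

\begin{proof}
Let $J_i=\partial_iv^{m_i}+a_iy_iv$, and let $J^k$ be the same field with $P_k$ in place of $v$. Then $v_\tau=\dv J$ and $\dv J^k=0$. Where $k_0<\kappa<k_1$ we have $v=P_\kappa$, and so $J_i=J_i^\kappa+D_i\partial_i\kappa$. Elsewhere $\nabla\kappa=0$ a.e. Consequently,
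\[
J\cdot\nabla\kappa=\sum_iD_i|\partial_i\kappa|^2+\dv\int_{k_0}^\kappa J^k\,dk .
\]
The derivative of $\Phi:=\int_{k_0}^{k_1}(v-P_k)_+\,dk$ with respect to $v$ is $\kappa-k_0$. We test the equation with $(\kappa-k_0)\zeta_n$. This is justified by mollification in time, since locally $v\in L^2_\tau H^1_y$ and $v_\tau\in L^2_\tau H^{-1}_y$. We obtain
\[
\frac d{d\tau}\int\Phi\,\zeta_n+\int\zeta_n\sum_iD_i|\partial_i\kappa|^2=-\int_{k_0}^{k_1}\!\int_{\{v>P_k\}}(J-J^k)\cdot\nabla\zeta_n\,dy\,dk .
\]
The field $J-J^k$, extended by zero outside $\{v>P_k\}$, has components $\partial_i(v^{m_i}-P_k^{m_i})_++a_iy_i(v-P_k)_+$. After an integration by parts, the right-hand side is thus at most $(k_1-k_0)\,\cE_n(v(\tau))$ in absolute value. Integrate in time and let $n\to\infty$, using Lemma \ref{cutoff} and dominated convergence. The case $\tau_1=\tau_0$ follows by continuity in $L^1$. For the last assertion, drop the dissipation term, divide by $k_1-k_0$ and let $k_1\downarrow k_0$.
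\end{proof}

\begin{proof}[Proof of Theorem \ref{asymp}]
By interpolation, it suffices to treat $p=1$ and $p=\infty$.

\step{Step 1. Convergence in $L^1$.} Let $P_{k_0}=F_M$ and fix $\delta>0$. If $k_1=\lambda t_0^\alpha$, then
\[
I_{k_1}(\tau_0)=\int\big(u(x,0)-\lambda F(t_0^{-1/2}\lambda^\nu x)\big)_+\,dx\ \longrightarrow\ \int(u(x,0)-\lambda)_+\,dx\qquad\text{as }t_0\to\infty .
\]
Taking first $\lambda$ and then $t_0$ large, we arrange that $k_1>k_0$ and $I_{k_1}(\tau_0)\le\delta$.

By Lemma \ref{entropy}, there are times $\tau_n\to\infty$ such that $\nabla\kappa(\tau_n)\to0$ in $L^2_{loc}$. By Poincar\'e's inequality, a subsequence of $\kappa(\tau_n)$ converges a.e.\ to a constant $k_*\in[k_0,k_1]$. If $k_*>k_0$, then $\liminf v(\tau_n)\ge P_{k_*}$ a.e., and Fatou's lemma gives $M\ge\int P_{k_*}>M$. So $k_*=k_0$. By dominated convergence,
\[
I_{k_0}(\tau_n)=\int\big(P_{\kappa(\tau_n)}-P_{k_0}\big)+I_{k_1}(\tau_n)\le o(1)+\delta .
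\]
The function $I_{k_0}$ is nonincreasing, and $\|v(\tau)-F_M\|_1=2I_{k_0}(\tau)$ because the masses agree. Hence $\limsup_{t\to\infty}\|u(t)-U_M(t+t_0)\|_1\le2\delta$. Finally,
\[
\|U_M(t+t_0)-U_M(t)\|_1=\|U_M(1+t_0/t)-U_M(1)\|_1\to0,
\]
and $\delta$ is arbitrary.

\step{Step 2. Uniform convergence.} This is De Giorgi's iteration, and its constants may depend on $u$, $\delta$ and $\rho$. On $\ren\times[1/2,1]$ the solutions $u_\lambda(x,t)=\lambda^\alpha u(\lambda^ax,\lambda t)$ are uniformly bounded. By Step 1 they converge to $U_M$ in $L^2(\ren\times(1/2,1))$ as $\lambda\to\infty$. We must show that $u_\lambda(1)\to U_M(1)$ uniformly.

Fix $\delta>0$ and write $Q_\rho=B_\rho(x_0)\times(1-\rho^2,1)$. By uniform continuity there is $\rho\le1/2$, independent of $x_0$, such that $|U_M-h|\le\delta$ in $Q_\rho$, where $h=U_M(x_0,1)$.

For $\ell\ge\delta$ let $z=(u_\lambda-\ell)_\pm$, and let $\eta$ be a cut-off vanishing near the parabolic boundary of $Q_\rho$. Testing with $\pm z\eta^2$ gives
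\[
\frac12\frac d{dt}\int z^2\eta^2+c\int|\nabla z|^2\eta^2\le\int z^2\eta\eta_t+\sum_i\int\Psi_i\,\partial_{ii}\eta^2,\qquad\Psi_i=\pm\int_\ell^{u_\lambda}(s-\ell)_\pm\,d(s^{m_i}).
\]
By concavity, $0\le\Psi_i\le z\,|u_\lambda^{m_i}-\ell^{m_i}|\le\delta^{m_i-1}z^2$. So $z$ satisfies the same energy inequality as for the heat equation.

For $\ell\ge2\delta$, put $\ell_n=\ell\pm\delta(1-2^{-n})$, and let $Y_n$ be the integral of $(u_\lambda-\ell_n)_\pm^2$ over $Q_{\rho(1+2^{-n})/2}$. We use the parabolic Sobolev inequality \cite[Chapter I]{DiB},
\[
\|g\|^2_{L^{2(N+2)/N}}\le C\Big(\sup_t\|g(t)\|_2^2+\iint|\nabla g|^2\Big),
\]
valid for $g$ vanishing on the lateral boundary. With the inequalities of H\"older and Chebyshev, it gives
\[
Y_{n+1}\le C\,16^n\,Y_n^{1+2/(N+2)} .
\]
If $Y_0$ is small enough, then $Y_n\to0$, which means that $(u_\lambda-\ell)_\pm\le\delta$ a.e.\ in $Q_{\rho/2}$.

Apply this with the plus sign and $\ell=h+2\delta$. If $h\ge3\delta$, apply it also with the minus sign and $\ell=h-\delta$. In both cases $(u_\lambda-\ell)_\pm\le|u_\lambda-U_M|$ in $Q_\rho$, so $Y_0\to0$ as $\lambda\to\infty$, uniformly in $x_0$. For large $\lambda$ we conclude that $|u_\lambda-h|\le3\delta$, and hence $|u_\lambda-U_M|\le4\delta$, a.e.\ in every $Q_{\rho/2}$. By continuity in $L^1$, it follows that $\|u_\lambda(1)-U_M(1)\|_\infty\le4\delta$.
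\end{proof}

\section{Comments and open problems}

\noindent$\bullet$ In the proof of Theorem \ref{main}, hypothesis (H2) enters only as $\beta>0$. It makes $\alpha$ positive, $\min\{1,H_R\}$ integrable, and the errors in Lemma \ref{cutoff} small.

\smallskip
\noindent$\bullet$ In Theorem \ref{asymp}, the decay $\|u(t)\|_\infty\le Ct^{-\alpha}$ is needed only for $p>1$. Convergence in $L^1$ uses just the boundedness of $u$ for positive times.

\smallskip
\noindent$\bullet$ Both bounds in Proposition \ref{ball} require $m_i<1$ for every $i$. We have not examined whether the construction can be adapted to the ranges of \cite{FVVslow,FVVmixed}. As in \cite{FVV}, uniqueness is proved only among self-similar solutions.

\end{document}
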